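\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{q}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\PShv}{\mathsf{PShv}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator*{\colim}{\mathsf{colim}}

\begin{document}

\title{Classifying exponentiable fibrations of $(\infty,n)$-categories}
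\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $1\le n\le\omega$ we construct a symmetric monoidal flagged $(\infty,n)$-category $\Corr_n$ of $(\infty,n)$-categories, bimodules, and iterated correspondences between bimodules. It classifies those exponentiable fibrations that satisfy a one-sided Beck--Chevalley condition, which we call \emph{left-handed}. For $n=1$ the condition is vacuous, and we recover a theorem of Ayala and Francis. For $n\geq 2$ the result is sharp: exponentiable fibrations are not classified by any flagged $(\infty,n)$-category, and neither is any class of them that properly contains the left-handed ones. We also prove a Conduch\'e criterion for exponentiability in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Ayala and Francis proved that exponentiable fibrations of $\infty$-categories have a classifying object, the flagged $\infty$-category $\Corr$ whose morphisms are bimodules \cite[Theorem~0.8]{AF}. They ask for an $(\infty,n)$-categorical counterpart of these fibrations, and for a flagged $(\infty,n)$-category that classifies it \cite[Question~0.15]{AF}. We answer this question for every $n\leq\omega$, taking exponentiability in its ordinary, non-lax, sense.

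The word-for-word extension of their theorem is false. Correspondences over the $2$-cell can be whiskered and composed, but these operations violate the interchange law. The defect is measured by a Beck--Chevalley map. Requiring this map to be invertible singles out an intermediate notion:
\[
\text{coCartesian fibrations}\ \Longrightarrow\ \text{left-handed fibrations}\ \Longrightarrow\ \text{exponentiable fibrations}.
\]
For $n=1$ the second implication is an equivalence. We show that left-handed fibrations have classifying objects
\[
\Corr_0=\Spaces^\sim,\qquad \Corr_1=\Corr,\qquad \Corr_2,\qquad \dots,\qquad \Corr_\omega ,
\]
with $\Corr_n(\ast,\ast)\simeq\Corr_{n-1}$, and that no larger class of exponentiable fibrations has one.

\begin{remark}
The theorem of Ayala and Francis has been extended by Blom \cite{Blom} and by Heine \cite{Heine1}, who classify arbitrary functors of $(\infty,1)$-categories by lax functors to a double $\infty$-category of correspondences. Blom lists the $(\infty,n)$-categorical case as a direction for future work. In higher dimensions, (co)Cartesian fibrations were classified by Nuiten \cite{Nuiten}, Loubaton \cite{Loubaton}, and Gepner--Heine \cite{GHe}. Hinich \cite{Hinich1} identified $(\infty,n)$-categories over the $1$-cell with bimodules, and we rely on this result. Haugseng \cite{Haugseng} constructed the coherent composition of enriched bimodules, which is the composition of $1$-morphisms in $\Corr_n$. The present paper concerns bases of higher dimension, and fibrations that need not have (co)Cartesian lifts in any dimension.
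\end{remark}

\subsection{Main results}
From now on \emph{$n$-category} means $(\infty,n)$-category, for $0\leq n\leq\omega$, and $\omega-1=\omega$. We write $\Cat_n$ for the $\infty$-category of small $n$-categories and $c_k$ for the $k$-cell. A \emph{flagged $n$-category} is a presheaf of (large) spaces on Joyal's category $\Theta_n$ that satisfies the Segal condition; see \cite{flagged}.

\begin{definition}
Let $\cG$ be a class of functors between $n$-categories that is closed under base change. Write $\cG_K^\sim$ for the space of its members with codomain $K$. A flagged $n$-category $X$ \emph{classifies} $\cG$ if there is an equivalence $\Map(K,X)\simeq \cG_K^\sim$, natural in $K\in\Cat_n$. A class is \emph{classifiable} if it is closed under base change and such an $X$ exists.
\end{definition}

\begin{definition}
A functor $\pi\colon E\to K$ between $\omega$-categories is an \emph{exponentiable fibration} if $\pi^\ast\colon(\Cat_\omega)_{/K}\to(\Cat_\omega)_{/E}$ preserves colimits, or equivalently has a right adjoint.
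\end{definition}

For functors between $n$-categories one may replace $\Cat_\omega$ by $\Cat_n$ here, by Theorem~\ref{main3}.

\begin{notation}
Let $\pi\colon E\to K$ be a functor. We write $E_{|L}$ for its base change along $L\to K$, and $E_x$ for its fiber over $x\in K$. The \emph{homs} of $\pi$ are the functors $E(e,e')\to K(\pi e,\pi e')$. For a functor $P\to K(x,y)$, and for $e\in E_x$ and $e'\in E_y$, put
\[
E_P(e,e'):=E(e,e')\times_{K(x,y)}P .
\]
This defines a bimodule $E_P\colon E_x^{\op}\times E_y\to\Cat_\omega$ over $P$. Given also $Q\to K(y,z)$ and $e''\in E_z$, composition defines a functor from the coend,
\[
\mu_{P,Q}\colon E_P(e,-)\otimes_{E_y}E_Q(-,e'')\longrightarrow E_{P\times Q}(e,e'').
\]
\end{notation}

\begin{definition}\label{def.main}
\begin{enumerate}
\item[~]
\item A functor $f\colon E\to F$ over $K$ is \emph{exact} if, for all $P\to K(x,y)$ and $e\in E_x$, the map from the left Kan extension along $f_y\colon E_y\to F_y$,
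\[
\beta_P\colon (f_y)_!\,E_P(e,-)\longrightarrow F_P(fe,-),
\]
is an equivalence.
\item A functor $\pi\colon E\to K$ has \emph{exact whiskering} if, for all $1$-morphisms $v\colon \tilde e\to e$ in a fiber $E_x$ and $u\colon e'\to \tilde e'$ in a fiber $E_y$, the functors
\[
v^\ast\colon E(e,e')\to E(\tilde e,e')\qquad\text{and}\qquad u_\ast\colon E(e,e')\to E(e,\tilde e')
\]
over $K(x,y)$ are exact.
\item A \emph{left-handed fibration} is an exponentiable fibration $\pi$ such that $\pi$ and all of its iterated homs have exact whiskering.
\item A functor $J\to(\Cat_\omega)_{/L}$ is a \emph{left-handed module over $L$} if it carries objects to left-handed fibrations and $1$-morphisms to exact functors.
\end{enumerate}
\end{definition}

The word ``exact'' is borrowed from Guitart's exact squares \cite{Guitart}. The first result is proved in \S\ref{sec.handed}. For $n=1$ it is \cite[Theorem~0.8]{AF}.

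\begin{theorem}[Main Theorem 1]\label{main1}
Let $1\leq n\leq\omega$.
\begin{enumerate}
\item Left-handed fibrations between $n$-categories are classified by a flagged $n$-category $\Corr_n$. They are the base changes of a universal functor $\overline{\Corr}_n\to\Corr_n$.
\item This flagged $n$-category has the following description.
\begin{enumerate}
\item Its space of objects is $\Cat_n^\sim$.
\item A $1$-morphism from $A$ to $B$ is a bimodule $A^{\op}\times B\to\Cat_{n-1}$, and composition is given by coends.
\item For $\theta\in\Theta_{n-1}$, the space of $\theta$-points of $\Corr_n(A,B)$ is the space of left-handed modules $A^{\op}\times B\to(\Cat_{n-1})_{/\theta}$. In particular, $\Corr_n(\ast,\ast)\simeq\Corr_{n-1}$.
\end{enumerate}
\item Products of $n$-categories extend to a symmetric monoidal structure on $\Corr_n$.
\item Every exponentiable fibration whose base is a $1$-category is left-handed. In particular, $\Corr_1\simeq\Corr$.
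\end{enumerate}
\end{theorem}

The second result says that the first cannot be extended, and it characterizes left-handed fibrations without reference to Definition~\ref{def.main}. Part (1) is proved in \S\ref{sec.interchange} and the rest in \S\ref{sec.max}, where the definition of a coCartesian fibration is recalled.

\begin{theorem}[Main Theorem 2]\label{main2}
Let $2\leq n\leq\omega$, and consider classes of functors between $n$-categories.
\begin{enumerate}
\item No classifiable class contains all exponentiable fibrations.
\item No classifiable class of exponentiable fibrations properly contains the left-handed fibrations.
\item The left-handed fibrations form the largest classifiable class of exponentiable fibrations that contains the coCartesian fibrations and is closed under taking homs. For $n=2$, closure under homs can be omitted.
\end{enumerate}
\end{theorem}

Both results use the following criterion, proved in \S\ref{sec.criterion}.

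\begin{theorem}[Main Theorem 3]\label{main3}
The following conditions on a functor $\pi\colon E\to K$ between $\omega$-categories are equivalent.
\begin{enumerate}
\item It is an exponentiable fibration.
\item For each functor $\theta\to K$ with $\theta\in\Theta_\omega$, the base change $E_{|\theta}\to\theta$ is an exponentiable fibration.
\item For all $i,j>k\geq0$ and each functor $c_i\amalg_{c_k}c_j\to K$ selecting a composable pair, the functor
\[
E_{|c_i}\amalg_{E_{|c_k}}E_{|c_j}\longrightarrow E_{|c_i\amalg_{c_k}c_j}
\]
is an equivalence.
\item The homs of $\pi$ are exponentiable fibrations, and every $\mu_{P,Q}$ is an equivalence.
\end{enumerate}
If $E$ and $K$ are $n$-categories with $n<\omega$, these conditions are also equivalent to $\pi$ being an exponentiable morphism of $\Cat_n$, and to the $n$ cases of $(3)$ in which $i=j=n$.
\end{theorem}

\begin{remark}
For ordinary categories this criterion is due to Giraud \cite{Giraud} and Conduch\'e \cite{Conduche}. For $n=1$ see \cite[\S B.3]{HA}, \cite{AFR}, and \cite[Lemma~1.11]{AF}. Condition (4) has the same two-part form as the criterion of Clementino, Hofmann and Stubbe for quantaloid-enriched categories \cite{CHS}. Blom, Loubaton and Ruit \cite{BLR} give such a criterion for operad-like structures.

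Several classes of functors between higher categories were known to be exponentiable: functors to a cell \cite{BSP}, discrete Conduch\'e functors \cite{Loubaton}, and (co)Cartesian fibrations \cite{Loubaton,GHe}. Gepner and Heine also show that an exponentiable locally coCartesian fibration is coCartesian \cite[\S4.7]{GHe}. The reduction to bases in $\Theta_\omega$ is a standard device, used in \cite{Loubaton}.
\end{remark}

\subsection{Motivation}
Definition~\ref{def.main} arises as follows. The composite of a bimodule over $L$ and a bimodule over $L'$ is a colimit of $\omega$-categories over $L\times L'$. For composition to be coherent, this colimit must survive base change. When $n=1$ the bases $L$ and $L'$ are spaces, and it always does. When $n=2$ one meets the base change along $[2]\to c_1\times c_1$, which does not preserve colimits. Our main technical result, Proposition~\ref{colimits}, is that a colimit of left-handed fibrations along exact functors survives every base change. Exact whiskering makes the bar construction a colimit of this kind.

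\subsection{Questions/problems}
The following points are not settled here.

\begin{q}
Can closure under homs be omitted from Theorem~\ref{main2}(3) when $n\geq3$?
\end{q}

\begin{problem}
The question in \cite{AF} also allows lax notions of exponentiability. Find counterparts of Theorems~\ref{main1} and~\ref{main2} for them.
\end{problem}

\subsection{Conventions}
The $\infty$-category $\Cat_\omega$ is the limit of the $\Cat_n$ along the functors that discard non-invertible top-dimensional morphisms. We quote four groups of standard facts.

\smallskip
\noindent{\bf (F1) Enrichment} \cite{GH,Goldthorpe,Loubaton}.
The $\infty$-category $\Cat_\omega$ is presentable and Cartesian closed, and it is identified with that of univalent $\Cat_\omega$-enriched $\infty$-categories. The full subcategory $\Cat_n$ is presentable and closed under limits and colimits. For $n\geq1$ it consists of those $\omega$-categories whose homs are $(n-1)$-categories.

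\smallskip
\noindent{\bf (F2) Presentation} \cite{Rezk,Loubaton}.
The suspension $\Sigma L$ has objects $0,1$, with $\Sigma L(0,1)=L$, with $\Sigma L(1,0)=\emptyset$, and with trivial endomorphisms. A functor $\Sigma L\to K$ is a pair of objects $x,y$ and a functor $L\to K(x,y)$. The cells are $c_k=\Sigma^k\ast$, and they generate $\Cat_\omega$ under colimits. The objects of $\Theta=\Theta_\omega$ are defined inductively as the end-to-end wedges $\theta=\Sigma\theta_1\vee\dots\vee\Sigma\theta_p$ with $p\geq0$. Such a $\theta$ has objects $0<\dots<p$, and $\theta(x,y)$ is $\theta_{x+1}\times\dots\times\theta_y$ for $x\leq y$ and is empty otherwise. We put $\Theta_n=\Theta\cap\Cat_n$. A functor from an object of $\Theta$ to an $n$-category factors through an object of $\Theta_n$, and a functor from a cell factors through a cell in $\Theta_n$.

A \emph{Segal square of height $k\geq0$} is the $k$-fold suspension of a pushout square $\theta'\amalg_\ast\theta''\simeq\theta'\vee\theta''$ in $\Theta$. A \emph{univalence diagram of height $k$} is the $k$-fold suspension of the colimit diagram $\ast\amalg_{\{0<2\}}[3]\amalg_{\{1<3\}}\ast\simeq\ast$. The restricted Yoneda functor identifies $\Cat_n$ with the presheaves on $\Theta_n$ that carry the Segal squares and univalence diagrams in $\Theta_n$ to limit diagrams. The Segal condition is the same requirement for the Segal squares alone.

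\smallskip
\noindent{\bf (F3) Modules} \cite{Haugseng,Hinich1,Hinich2,Heine2}.
A \emph{$J$-module} is a functor from the $\omega$-category $J$ to $\Cat_\omega$, enriched over itself. A module \emph{over $L$} is one equipped with a map to the constant module $L$. Colimits in the $\infty$-category $\Mod(J)$ of $J$-modules are computed objectwise, and $J\mapsto\Mod(J)$ carries colimits to limits. For a $J$-module $M$ and a $J^{\op}$-module $N$, the coend $M\otimes_JN$ is the colimit of the bar construction, whose terms are
\[
M(j_0)\times J(j_0,j_1)\times\dots\times J(j_{r-1},j_r)\times N(j_r),\qquad [r]\in\mathbf\Delta^{\op},\quad j_0,\dots,j_r\in J^\sim .
\]
If $M$ and $N$ lie over $L$ and $L'$, this diagram lies over $L\times L'$. Coends are associative. In each variable they preserve colimits and products with a fixed $\omega$-category. They satisfy the Yoneda formula $M\otimes_JJ(-,j)\simeq M(j)$ and its dual. Restriction along $g\colon J\to J'$ has the left adjoint $g_!M(j')=M\otimes_JJ'(g-,j')$.

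\smallskip
\noindent{\bf (F4) Correspondences} \cite[Proposition~8.3.2]{Hinich1}.
Taking the two fibers defines a Cartesian fibration $(\Cat_\omega)_{/c_1}\to\Cat_\omega\times\Cat_\omega$, classified by $(A,B)\mapsto\Mod(A^{\op}\times B)$. (The cited result covers $n$-categories for finite $n$, and the case $n=\omega$ is the limit of these.) We write $(A,B,M)$ for the $\omega$-category with fibers $A,B$ whose hom from $a$ to $b$ is $M(a,b)$. Since $\Sigma L=(\ast,\ast,L)$, an $\omega$-category over $\Sigma L$ is a triple $(A,B,M)$ in which $M$ is a module over $L$. For example, $E_{|\Sigma P}=(E_x,E_y,E_P)$.

\section{Exponentiable fibrations}
We compute the pushouts that compose correspondences, and deduce the criterion for exponentiability. We then show that exponentiable fibrations are not classifiable.

\subsection{Gluing correspondences}

\begin{lemma}\label{collage}
\begin{enumerate}
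\item[~]
\item For fixed $A$ and $B$, the functor $M\mapsto(A,B,M)$ preserves and reflects weakly contractible colimits.
\item For $g\colon B\to B'$, there is an equivalence $(A,B,M)\amalg_BB'\simeq(A,B',g_!M)$.
\item Both fiber functors $(\Cat_\omega)_{/c_1}\to\Cat_\omega$ preserve colimits.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F4), the space of functors $(A,B,M)\to(Z_0,Z_1,N)$ over $c_1$ maps to $\Map(A,Z_0)\times\Map(B,Z_1)$, with fiber $\Map(M,(\varphi,\psi)^\ast N)$ over $(\varphi,\psi)$. A weakly contractible limit of spaces over a fixed base is computed fiberwise. So the functor in (1) preserves weakly contractible colimits, and it reflects them because it is conservative. The same description and the adjunction $g_!\dashv g^\ast$ give (2). The functors in (3) have the right adjoints $A\mapsto(A,\ast,\ast)$ and $B\mapsto(\ast,B,\ast)$.
\end{proof}

\begin{definition}
Let $T'\amalg_{T^0}T''\simeq T$ be a Segal square. Let $E'\to T'$ and $E''\to T''$ be functors, with an identification of their base changes $E^0\to T^0$. Their \emph{gluing} is the functor $E'\amalg_{E^0}E''\to T$.
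\end{definition}

\begin{lemma}\label{gluing}
The gluing $E\to T$ restricts to $E'$ over $T'$ and to $E''$ over $T''$. Moreover:
\begin{enumerate}
\item Suppose the square has height $0$, with wedge point $y$. For $x<y<z$, and for $e\in E_x$ and $e''\in E_z$, composition is an equivalence
\[
E'(e,-)\otimes_{E_y}E''(-,e'')\xrightarrow{\ \simeq\ }E(e,e'').
\]
\item Suppose the square has positive height. Write $E'=(A,B,M')$, and likewise for $E^0$ and $E''$. Then $E\simeq(A,B,M'\amalg_{M^0}M'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In height $0$, regard $E'$ as lying over $c_1$ with fiber $E_y$ over $1$. Apply Lemma~\ref{collage}(2) to $g\colon E_y\to E''$. This gives (1), and shows that $E''$ is a full subcategory of $E$. So is $E'$, because $g$ is fully faithful and hence $g^\ast g_!\simeq\id$. These two full subcategories are the base changes to $T''$ and $T'$. Statement (2) is Lemma~\ref{collage}(1). The assertion about restrictions in positive height follows by induction, applied to the values of the bimodule.
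\end{proof}

\subsection{Characterizing exponentiable fibrations}\label{sec.criterion}
Colimits in an overcategory are computed in $\Cat_\omega$. It follows that exponentiable fibrations are closed under composition and base change. Every functor to $\ast$ is one, by Cartesian closedness.

\begin{proof}[Proof of the equivalence of $(1)$--$(4)$ in Theorem~\ref{main3}]
Let $(\star)$ be the condition that $\pi^\ast$ preserves all Segal squares and univalence diagrams lying over $K$. Clearly (1)$\Rightarrow$(2)$\Rightarrow(\star)\Rightarrow$(3).

Assume $(\star)$. Base change $\PShv(\Theta)_{/K}\to\PShv(\Theta)_{/E}$ has a right adjoint $\pi_\ast$. For an $\omega$-category $Z$ over $E$ we have
\[
\Map_{/K}(\theta,\pi_\ast Z)\simeq\Map_{/E}(E_{|\theta},Z).
\]
By $(\star)$, this carries Segal squares and univalence diagrams over $K$ to limits. As $K$ is an $\omega$-category, so is $\pi_\ast Z$, by (F2). This proves (1).

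We make three observations.
\begin{enumerate}
\item[(i)] Let $D$ be a weakly contractible colimit diagram over $K(x,y)$. By Lemma~\ref{collage}(1), the suspension $\Sigma D$ is a colimit diagram over $K$, and $\pi^\ast$ preserves it if and only if base change along every hom $E(e,e')\to K(x,y)$ preserves $D$.
\item[(ii)] Let $\theta=\theta'\vee\theta''$ lie over $K$, with wedge point $y$. By Lemma~\ref{gluing}(1), the functor $\pi^\ast$ preserves this Segal square if and only if $\mu_{\theta(x,y),\theta(y,z)}$ is an equivalence for all $x<y<z$.
\item[(iii)] If the homs of $\pi$ are exponentiable, both sides of $\mu_{P,Q}$ preserve colimits in $P$ and in $Q$ separately. It then suffices to test $\mu_{P,Q}$ on cells.
\end{enumerate}

Assume (1). By (i), base change along each hom preserves weakly contractible colimits. It also preserves the initial object, and therefore all colimits. Then (ii) and (iii) give (4).

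Assume (4). Diagrams of positive height are preserved by (i), and Segal squares of height $0$ are preserved by (ii). The univalence diagram of height $0$ lies over a single object $x\in K$, so its base change is its product with $E_x$, which is a colimit diagram. Thus $(\star)$ holds.

Finally assume (3). This condition is stable under base change, so by (2) we may suppose that $K$ is a $d$-category with $d<\omega$. We induct on $d$. If $d=0$, every $\theta\to K$ factors through a point, so (2) holds. If $d>0$, the homs of $\pi$ satisfy (3) by (i), so they are exponentiable by induction. By (ii), the case $k=0$ of (3) says that $\mu_{P,Q}$ is an equivalence for cells $P,Q$. Now (iii) gives (4).
\end{proof}

\begin{remark}\label{degenerate}
If $K\in\Theta$ or $K=\Sigma L$, then $\mu_{P,Q}$ is automatically an equivalence unless $x<y<z$. Indeed, if $x>y$ or $y>z$, both sides are empty. If $x=y$, then $E_P(e,-)=P\times E_x(e,-)$ and the Yoneda formula applies. The case $y=z$ is similar.
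\end{remark}

\begin{cor}\label{cells}
A functor $(A,B,M)\to\Sigma L$ is an exponentiable fibration if and only if each $M(a,b)\to L$ is one. In particular, as in \cite{BSP}, every functor to a cell is an exponentiable fibration. \qed
\end{cor}

\begin{proof}[Proof of the last assertion of Theorem~\ref{main3}]
By (F1), condition (1) implies exponentiability in $\Cat_n$, which implies (3) for $i=j=n$. Assume the latter. We prove (1) by induction on $n$; the case $n=0$ was treated above.

The homs of $\pi$ are exponentiable by (i) and induction. For $0<i,j\leq n$, the square defining $c_i\vee c_j$ is a retract of the square defining $c_n\vee c_n$. So $\mu_{\bar P,\bar Q}$ is an equivalence for cells $\bar P,\bar Q$ of dimension less than $n$. Arbitrary cells $P\to K(x,y)$ and $Q\to K(y,z)$ factor through such $\bar P$ and $\bar Q$. The functor $P\times Q\to\bar P\times\bar Q$ is exponentiable by Corollary~\ref{cells}, so base change along it preserves the colimit of the bar construction. Hence $\mu_{P,Q}$ is a base change of $\mu_{\bar P,\bar Q}$, and (iii) gives (4).
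\end{proof}

\subsection{Classifiable classes}
The two lemmas here adapt the descent argument of \cite[\S1.3]{AF}.

\begin{lemma}\label{descent}
For an $n$-category $K$, base change is an equivalence
\[
(\Cat_n)_{/K}\xrightarrow{\ \simeq\ }\lim_{\theta\in((\Theta_n)_{/K})^{\op}}(\Cat_n)_{/\theta},
\]
and each $n$-category $E$ over $K$ is the colimit of the $E_{|\theta}$.
\end{lemma}

\begin{proof}
Both statements hold with $\PShv(\Theta_n)$ in place of $\Cat_n$, by descent in an $\infty$-topos \cite[\S6.1]{HTT}. Each diagram in (F2) lies over its colimit, which is an object of $\Theta_n$. So a presheaf $E$ over $K$ is an $n$-category if and only if every $E_{|\theta}$ is one.
\end{proof}

\begin{lemma}\label{classifiable}
Let $\cG$ be a class of exponentiable fibrations between $n$-categories, closed under base change. If $\cG$ is classifiable, then it is closed under gluing along Segal squares in $\Theta_n$. The converse holds if membership in $\cG$ can be tested after base change to objects of $\Theta_n$.
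\end{lemma}

\begin{proof}
For a Segal square, gluing is left adjoint to restriction
\[
(\Cat_n)_{/T}\longrightarrow(\Cat_n)_{/T'}\times_{(\Cat_n)_{/T^0}}(\Cat_n)_{/T''}.
\]
The unit is invertible by Lemma~\ref{gluing}, and the counit is invertible on exponentiable fibrations. Thus $\cG^\sim_T\to\cG^\sim_{T'}\times_{\cG^\sim_{T^0}}\cG^\sim_{T''}$ is a monomorphism, whose image consists of the pairs whose gluing lies in $\cG$. So the presheaf $X\colon\theta\mapsto\cG^\sim_\theta$ satisfies the Segal condition if and only if $\cG$ is closed under gluing. Under the last hypothesis, Lemma~\ref{descent} gives $\cG_K^\sim\simeq\Map(K,X)$.
\end{proof}

\subsection{The failure of interchange}\label{sec.interchange}

\begin{proof}[Proof of Theorem~\ref{main2}(1)]
Let $J=\{p<q\}$. Define a $J$-module $M$ and a $J^{\op}$-module $N$, both over $c_1=\{0<1\}$, by the inclusions
\[
M(p)=\{0\}\hookrightarrow c_1=M(q)\qquad\text{and}\qquad N(q)=\{1\}\hookrightarrow c_1=N(p).
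\]
Their fibers over $0,1\in c_1$ are
\[
M_0=J(p,-),\quad M_1=J(q,-),\quad N_0=J(-,p),\quad N_1=J(-,q).
\]
The $2$-categories $(\ast,J,M)$ and $(J,\ast,N)$ are exponentiable over $c_2$, by Corollary~\ref{cells}.

Suppose $\cG$ is classifiable and contains all exponentiable fibrations. By the Segal condition, some $G\to c_2\vee c_2$ in $\cG$ restricts to these two. Let $H\to c_1\times c_1$ be the hom of $G$ from its first object to its last.

For $i\in\{0,1\}$, the gluing of $(\ast,J,M_i)$ and $(J,\ast,N)$ is exponentiable over $c_1\vee c_2$. Indeed, its homs map to cells or are empty, and each $\mu_{P,Q}$ is an equivalence because base change along any $P\times Q\to c_1$ preserves colimits. This gluing therefore lies in $\cG$. By the Segal condition it agrees with the corresponding base change of $G$. So $H_{|\{i\}\times c_1}\simeq M_i\otimes_JN$, and likewise $H_{|c_1\times\{j\}}\simeq M\otimes_JN_j$. The Yoneda formula now gives
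\[
H_{|\{0\}\times c_1}\simeq c_1,\qquad H_{|c_1\times\{1\}}\simeq c_1,\qquad H_{|c_1\times\{0\}}\simeq\{0\},\qquad H_{|\{1\}\times c_1}\simeq\{1\}.
\]

Let $\sigma,\tau\colon[2]\to c_1\times c_1$ be the maximal chains through $(0,1)$ and $(1,0)$, respectively. The functors $\Sigma(\sigma^\ast H)\to\Sigma[2]$ and $\Sigma(\tau^\ast H)\to\Sigma[2]$ are base changes of $G$, so they lie in $\cG$. Over the two pieces of $\Sigma[2]=c_2\amalg_{c_1}c_2$ they agree, respectively, with the suspensions of
\[
[2]\xrightarrow{\ =\ }[2]\qquad\text{and}\qquad\{0\}\amalg\{2\}\longrightarrow[2].
\]
These two functors are exponentiable, the second by Lemma~\ref{collage}(3). So their suspensions lie in $\cG$, and the Segal condition forces $\sigma^\ast H\simeq[2]$ and $\tau^\ast H\simeq\{0\}\amalg\{2\}$. The first equivalence says that $H$ has a morphism over the diagonal $(0,0)\to(1,1)$. The second says that it has none. This is a contradiction.
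\end{proof}

\section{Left-handed fibrations}\label{sec.handed}
We show that left-handed fibrations are closed under colimits along exact functors, and then that they are closed under gluing.

\subsection{Exact functors}

\begin{lemma}\label{exact}
Consider functors over an $\omega$-category $K$.
\begin{enumerate}
\item Exact functors include the equivalences, and are closed under composition and base change. If $K=\ast$, every functor is exact.
\item Let $f_i\colon E_i\to E$ be exact and jointly surjective on objects. Then $g\colon E\to F$ is exact if and only if every $gf_i$ is exact.
\item An exact functor that is an equivalence on each fiber is an equivalence.
\item If $f\colon E\to F$ is exact and $G\to K$ is exponentiable, then $f\times_KG$ is exact.
\item A functor between exponentiable fibrations is exact if and only if its base change to every cell is exact. In particular, if $K$ is a space, every functor is exact.
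\end{enumerate}
\end{lemma}

\begin{proof}
The map $\beta_P$ for a composite $gf$ factors as
\[
(g_y)_!(f_y)_!E_P(e,-)\longrightarrow(g_y)_!F_P(fe,-)\longrightarrow G_P(gfe,-).
\]
This gives closure under composition, and also (2). Each $\beta_P$ for a base change of $f$ is a map $\beta_P$ for $f$. Over a point, $\beta_P$ is the Yoneda equivalence $f_!(P\times E(e,-))\simeq P\times F(fe,-)$. This proves (1). In (3), taking $P=K(x,y)$ shows that the functor is fully faithful.

For (4), note that
\[
(E\times_KG)_P\bigl((e,g),(e',g')\bigr)\simeq E_P(e,e')\times_PG_P(g,g').
\]
Left Kan extension along $f_y\times\id$ is computed separately for each $g'\in G_y$. The functor $G_P(g,g')\to P$ is exponentiable by Theorem~\ref{main3}, so fiber product with it commutes with the bar construction. Hence $\beta_P$ for $f\times_KG$ is a base change of $\beta_P$ for $f$.

In (5), both sides of $\beta_P$ preserve colimits in $P$. So we may take $P$ to be a cell, and then $\beta_P$ depends only on the base change to the cell $\Sigma P$. If $K$ is a space, every functor to $K$ is exponentiable and every cell in $K$ factors through a point.
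\end{proof}

\begin{lemma}\label{square}
Let $f\colon E\to F$ be a functor over $K$, with $E\to K$ exponentiable. Let $P\to K(x,y)$ and $Q\to K(y,z)$ be such that $\beta_P$ and $\beta_Q$ are equivalences at all objects. Then, for $e\in E_x$, the map $\beta_{P\times Q}$ is an equivalence at $e$ if and only if the map $\mu_{P,Q}$ of $F$ is an equivalence at $(fe,e'')$ for all $e''\in F_z$.
\end{lemma}

\begin{proof}
Naturality of composition gives a commutative square of $F_z$-modules:
\[
\xymatrix{
E_P(e,-)\otimes_{E_y}(f_z)_!E_Q\ar[r]\ar[d]_{(f_z)_!\mu_{P,Q}}&F_P(fe,-)\otimes_{F_y}F_Q\ar[d]^{\mu_{P,Q}}\\
(f_z)_!E_{P\times Q}(e,-)\ar[r]^-{\beta_{P\times Q}}&F_{P\times Q}(fe,-).}
\]
The left map is an equivalence by Theorem~\ref{main3}. Through $\beta_Q$, the upper left term is
\[
E_P(e,-)\otimes_{E_y}F_Q(f-,-)\simeq\bigl((f_y)_!E_P(e,-)\bigr)\otimes_{F_y}F_Q ,
\]
and the top map is then induced by $\beta_P$. So it too is an equivalence.
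\end{proof}

\subsection{Basics about left-handed fibrations}
By definition, an exponentiable fibration $E\to K$ is left-handed if and only if each $E_{K(x,y)}$ is a left-handed module over $K(x,y)$.

\begin{lemma}\label{basics}
\begin{enumerate}
\item[~]
\item Left-handed fibrations are closed under base change and under fiber products over a common base.
\item An exponentiable fibration is left-handed if its base change to every cell is left-handed.
\item An exponentiable fibration over a $1$-category is left-handed. In particular, every module over $\ast$ is left-handed.
\item A functor $(A,B,M)\to\Sigma L$ is left-handed if and only if $M$ is a left-handed module over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class of exponentiable fibrations consists of left-handed fibrations as soon as it is closed under homs and its members have exact whiskering. We apply this to the classes in (1)--(3).

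Homs commute with base change and fiber products, and Lemma~\ref{exact}(1),(4) gives exact whiskering in both cases. This proves (1). For (2), the base change of a hom of $E\to K$ to a cell $P$ is a hom of $E_{|\Sigma P}\to\Sigma P$. So the class in question is closed under homs, and its members have exact whiskering by Lemma~\ref{exact}(5). For (3), the homs of a $1$-category are spaces, so Lemma~\ref{exact}(5) applies again. Statement (4) follows from (3) and Corollary~\ref{cells}.
\end{proof}

\begin{example}
For any functor $X\to c_1$, the suspension $\Sigma^kX\to c_{k+1}$ is left-handed. The discrete Conduch\'e functors of \cite{Loubaton} are left-handed, because they and their iterated homs have spaces as fibers. In \S\ref{sec.interchange}, the inclusion $\{1\}\hookrightarrow c_1$ is exact over $c_1$ and $\{0\}\hookrightarrow c_1$ is not. So $(J,\ast,N)\to c_2$ is left-handed and $(\ast,J,M)\to c_2$ is not.
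\end{example}

\subsection{Colimits along exact functors}
The coprojections into a colimit of $\omega$-categories are jointly surjective on objects, since the identity of the colimit factors through the full subcategory on their images. We use this without comment. The next lemma computes the homs in a colimit along exact functors.

\begin{lemma}\label{homs}
Let $i\mapsto E_i$ be a small diagram of exact functors over $\theta\in\Theta$, with colimit $E$ and coprojections $f_i$. Then $E_x\simeq\colim_iE_{i,x}$ for each $x\in\theta$. For $e\in E_{i,x}$ and $e'\in E_y$, the functor
\begin{equation}\label{homformula}
\beta_{\theta(x,y)}\colon E_i(e,-)\otimes_{E_{i,y}}E_y(f_i-,e')\longrightarrow E(f_ie,e')
\end{equation}
is an equivalence.
\end{lemma}

\begin{proof}
The full subcategories $\theta_{\leq y}$ and $\theta_{\geq x}$ are fibers of functors $\theta\to c_1$. By Lemma~\ref{collage}(3), restriction to either preserves colimits. This gives the first assertion.

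The second assertion is trivial unless $x<y$. Restrict to $\theta_{\leq y}$, and regard the diagram as lying over $c_1$ through the functor $\theta_{\leq y}\to c_1$ whose fiber over $1$ is $\{y\}$. It takes the form $(A_i,B_i,M_i)$, and its colimit has fibers $A=\colim A_i$ and $B=\colim B_i$. Write $g_i\colon B_i\to B$ for the coprojections. The colimit is also the colimit, formed under $B$, of the diagram
\[
(A_i,B_i,M_i)\amalg_{B_i}B\simeq(A_i,B,\widetilde M_i),\qquad \widetilde M_i:=(g_i)_!M_i .
\]
Exactness implies that, for each arrow $i\to j$, the map from $\widetilde M_i$ to the restriction of $\widetilde M_j$ along $A_i\to A_j$ is an equivalence. By (F4) and (F3), the $\widetilde M_i$ therefore define an object
\[
M\in\lim_i\Mod(A_i^{\op}\times B)\simeq\Mod(A^{\op}\times B).
\]

It remains to see that $(A,B,M)$ is the colimit under $B$, since \eqref{homformula} is then a value of the equivalence between $\widetilde M_i$ and the restriction of $M$. Let $Z=(Z_0,Z_1,N)$, and fix $\psi\colon B\to Z_1$. Consider the map between spaces of functors under $B$ and over $c_1$,
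\[
\Map\bigl((A,B,M),Z\bigr)\longrightarrow\lim_i\Map\bigl((A_i,B,\widetilde M_i),Z\bigr).
\]
It lies over the equivalence $\Map(A,Z_0)\simeq\lim_i\Map(A_i,Z_0)$. On the fibers over $\varphi=(\varphi_i)$ it is
\[
\Map\bigl(M,(\varphi,\psi)^\ast N\bigr)\longrightarrow\lim_i\Map\bigl(\widetilde M_i,(\varphi_i,\psi)^\ast N\bigr).
\]
This is an equivalence, again because $\Mod(A^{\op}\times B)$ is the limit above.
\end{proof}

\begin{lemma}\label{recognition}
Let $i\mapsto E_i$ be a small diagram of exact functors over $K$. Let $f_i\colon E_i\to E$ be a cocone of exact functors that is a colimit on each fiber. Then it is a colimit, and it remains one after any base change.
\end{lemma}

\begin{proof}
The hypotheses are stable under base change, so it suffices to prove the first claim. By Lemma~\ref{descent}, and since colimits commute, we may assume $K\in\Theta$. By Lemma~\ref{homs}, the functor $\colim E_i\to E$ is an equivalence on fibers. It is fully faithful because the homs on both sides are given by \eqref{homformula}: on the source by that lemma, and on the target by exactness of the $f_i$.
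\end{proof}

\begin{prop}\label{colimits}
Let $i\mapsto E_i$ be a small diagram of left-handed fibrations over $K$ and exact functors. Its colimit is left-handed, the coprojections are exact, and the colimit is preserved by base change along every functor $K'\to K$.
\end{prop}

\begin{cor}\label{tensor}
Let $M$ be a left-handed $J$-module over $L$, and $N$ a left-handed $J^{\op}$-module over $L'$.
\begin{enumerate}
\item The functor $M\otimes_JN\to L\times L'$ is left-handed.
\item For all $P\to L$ and $Q\to L'$, we have $M_{|P}\otimes_JN_{|Q}\simeq(M\otimes_JN)_{|P\times Q}$.
\item A functor out of $M\otimes_JN$ over $L\times L'$ is exact if and only if its restriction to every $M(j)\times N(j)$ is exact. In particular, objectwise exact maps of left-handed modules induce exact functors on coends.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Proposition~\ref{colimits} and Corollary~\ref{tensor}]
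Let $\mathrm P(d)$ be the proposition for $K$ a $d$-category. Let $\mathrm C(d)$ be the corollary for $L$ and $L'$ $d$-categories. No bound is placed on the dimension of anything but these bases. We prove both statements by induction on $d$.

\smallskip
\noindent{\bf Step 1: $\mathrm P(d)$ implies $\mathrm C(d)$.}
By Lemma~\ref{basics}(1),(3), each term of the bar construction is left-handed over $L\times L'$. By Lemma~\ref{exact}(1),(4), the product of an arbitrary functor $X\to X'$ with the identity of an exponentiable fibration is exact. This applies to the degeneracies and the inner faces. It also applies to the functors
\[
M(j)\times\{u\}\longrightarrow M(j)\times J(j,j'),\qquad u\in J(j,j').
\]
These are jointly surjective, and their composites with the action $M(j)\times J(j,j')\to M(j')$ are exact by hypothesis. So the action is exact, by Lemma~\ref{exact}(2). The same holds for $N$, and so the outer faces are exact by Lemma~\ref{exact}(1),(4). Now $\mathrm P(d)$ applies to the bar construction and gives (1) and (2). The coprojections from the terms $M(j)\times N(j)$ are exact and jointly surjective, which gives (3).

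\smallskip
\noindent{\bf Step 2: the proposition for $K=\theta\in\Theta_d$.}
If $d=0$ then $\theta=\ast$, and the claim follows from Lemmas~\ref{exact}(1), \ref{basics}(3) and~\ref{recognition}. Let $d>0$ and assume $\mathrm C(d-1)$. Let $E$ be the colimit, with coprojections $f_i$. Fix $x<y$, so that $\theta(x,y)$ is a $(d-1)$-category. Formula~\eqref{homformula} expresses $E(f_ie,e')$ as the coend of a left-handed module over $\theta(x,y)$ with a module over $\ast$. By Corollary~\ref{tensor}(1), the homs of $E\to\theta$ are left-handed. By Corollary~\ref{tensor}(2), each $\beta_P$ for $f_i$ is a base change of \eqref{homformula}. So the $f_i$ are exact.

Lemma~\ref{square}, applied to the $f_i$, now shows that every $\mu_{P,Q}$ of $E$ is an equivalence. So $E\to\theta$ is exponentiable.

It remains to check whiskering. A $1$-morphism of $E_y$ acts on \eqref{homformula} through a map of modules over $\ast$, so it acts exactly by Corollary~\ref{tensor}(3). For the other side, consider the $1$-morphisms $v\colon\tilde e\to e$ of $E_x$ for which $v^\ast\colon E(e,e')\to E(\tilde e,e')$ is exact for all $e'\in E_y$. They include the equivalences and are closed under composition. Together with all higher morphisms among them, they define a monomorphism $W\hookrightarrow E_x$. A $1$-morphism of $E_{i,x}$ acts on \eqref{homformula} through an objectwise exact map of left-handed modules. By Corollary~\ref{tensor}(3), each $E_{i,x}\to E_x$ therefore factors through $W$. Since $E_x$ is the colimit of the $E_{i,x}$, we get $W=E_x$.

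Thus $E\to\theta$ is left-handed. Lemma~\ref{recognition} gives the assertion about base change.

\smallskip
\noindent{\bf Step 3: $\mathrm P(d)$.}
Let $K$ be a $d$-category. For $\theta\in\Theta_{/K}$ put $E^\theta=\colim_i(E_i)_{|\theta}$. The functor $\theta\to K$ factors through an object of $\Theta_d$. So, by Step~2, the functor $E^\theta\to\theta$ is left-handed, its coprojections are exact, and its formation commutes with base change. Lemma~\ref{descent} assembles these cocones into a cocone $E_i\to E$ over $K$. The functor $E\to K$ is left-handed by Theorem~\ref{main3}(2) and Lemma~\ref{basics}(2). The functors $E_i\to E$ are exact by Lemma~\ref{exact}(5). The cocone is a colimit on fibers, so Lemma~\ref{recognition} proves $\mathrm P(d)$.

\smallskip
This completes the induction for finite $d$. Step~2 now holds for all $\theta\in\Theta$, so Steps~3 and~1 apply with $d=\omega$.
\end{proof}

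\subsection{Classifying left-handed fibrations}

\begin{prop}\label{segal}
Let $T'\amalg_{T^0}T''\simeq T$ be a Segal square.
\begin{enumerate}
\item A functor between left-handed fibrations over $T$ is exact if its base changes to $T'$ and $T''$ are exact.
\item The gluing of left-handed fibrations over $T'$ and $T''$ is left-handed.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Corollary~\ref{tensor}(2), it is enough to test $\beta_P$ for $P=T(x,z)$. Suppose the square has height $0$, with wedge point $y$. The only case not covered by the hypothesis is $x<y<z$. There $T(x,z)=T(x,y)\times T(y,z)$, and Lemma~\ref{square} applies. Now suppose the square is the suspension of $S'\amalg_{S^0}S''\simeq S$. Both sides of $\beta_P$ preserve colimits in $P$. So $\beta_S$ is the pushout of the equivalences $\beta_{S'}$ and $\beta_{S''}$ along the equivalence $\beta_{S^0}$.

(2) Let $E$ be the gluing. We induct on the height. In height $0$, let $y$ be the wedge point and abbreviate $E_{xz}:=E_{T(x,z)}$. For $x<y<z$, Lemma~\ref{gluing} gives $E_{xz}\simeq E_{xy}\otimes_{E_y}E_{yz}$. This is a left-handed module by Corollary~\ref{tensor}(1),(3). The other $E_{xz}$ are left-handed by hypothesis.

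It remains to show that $E\to T$ is exponentiable. By Theorem~\ref{main3}, Remark~\ref{degenerate} and Corollary~\ref{tensor}(2), it suffices that
\[
E_{xw}\otimes_{E_w}E_{wz}\longrightarrow E_{xz}
\]
be an equivalence for $x<w<z$. This is known if $w=y$, or if $z\leq y$, or if $y\leq x$. If $x<w<y<z$, associativity identifies it with the composite equivalence
\[
E_{xw}\otimes_{E_w}E_{wy}\otimes_{E_y}E_{yz}\xrightarrow{\ \simeq\ }E_{xy}\otimes_{E_y}E_{yz}\xrightarrow{\ \simeq\ }E_{xz}.
\]
The case $x<y<w<z$ is symmetric.

In positive height, $E=(A,B,M)$ with $M=M'\amalg_{M^0}M''$. The values of $M$ are left-handed by induction. Since $M$ restricts to $M'$ and $M''$, the $1$-morphisms of $A$ and $B$ act exactly by (1). Now apply Lemma~\ref{basics}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{main3}(2), Lemma~\ref{basics}(1),(2) and (F2), a functor between $n$-categories is left-handed if and only if its base changes to objects of $\Theta_n$ are left-handed. Proposition~\ref{segal} and Lemma~\ref{classifiable} show that these functors are classified by the flagged $n$-category
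\[
\Corr_n\colon\theta\longmapsto\{\text{left-handed fibrations }E\to\theta\text{ with }E\in\Cat_n\}^\sim .
\]
Define $\overline{\Corr}_n$ in the same way, using left-handed fibrations equipped with a section. It satisfies the Segal condition because $\Map_{/T}(-,E)$ carries pushouts to pullbacks. Consider its base change along the functor classifying $E\to K$. The $\theta$-points of this base change over a given $\theta\to K$ are the lifts to $E$, so it is $E$. This proves (1).

In (2), the objects and $1$-morphisms are identified by Corollary~\ref{cells}, Lemma~\ref{basics}(3) and (F4). Composition is computed by Lemma~\ref{gluing}(1). Part (c) is Lemma~\ref{basics}(4).

For (3) we argue as in \cite[\S1.4]{AF}. By Lemma~\ref{basics}, the full subcategory of $(\Cat_n)_{/K}$ on the left-handed fibrations has finite products, and base change preserves them. Passing to maximal subgroupoids makes $\Corr_n$ a commutative monoid in presheaves, hence in flagged $n$-categories. Statement (4) is Lemma~\ref{basics}(3).
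\end{proof}

\section{CoCartesian fibrations and maximality}\label{sec.max}
We show that coCartesian fibrations are left-handed. We then show that composing with them detects exact whiskering, which gives the rest of Theorem~\ref{main2}.

\subsection{CoCartesian fibrations}

\begin{definition}\label{def.cocart}
Let $\pi\colon E\to K$ be a functor. A $1$-morphism $e\to e'$ over $x\to y$ is \emph{coCartesian} if, for each $e''$ over an object $z$, the functor
\[
E(e',e'')\longrightarrow E(e,e'')\times_{K(x,z)}K(y,z)
\]
is an equivalence. For $k>1$, a $k$-morphism is \emph{coCartesian} if it is a coCartesian $(k-1)$-morphism for the relevant hom of $\pi$. We call $\pi$ a \emph{coCartesian fibration} if it and all of its iterated homs have the following two properties.
\begin{enumerate}
\item Each $1$-morphism of the base has a coCartesian lift with any prescribed source.
\item For all $k\geq1$, composition $E(e,e')\times E(e',e'')\to E(e,e'')$ carries pairs of coCartesian $k$-morphisms to coCartesian $k$-morphisms.
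\end{enumerate}
\end{definition}

In the literature (see \cite{Nuiten}) the lifts usually alternate between coCartesian and Cartesian. Reversing the even-dimensional morphisms converts one convention to the other. CoCartesian fibrations are closed under base change and products. By uniqueness of lifts, the coCartesian morphisms in a base change or a product are those with coCartesian projections. The exponentiability in the next statement is due to Loubaton \cite{Loubaton} and Gepner--Heine \cite{GHe}.

\begin{prop}\label{cocart}
CoCartesian fibrations are left-handed. A functor between coCartesian fibrations over $K$ that preserves coCartesian $k$-morphisms for all $k$ is exact.
\end{prop}

\begin{proof}
Both conclusions can be tested after base change to objects of $\Theta$. So assume that $K$ is a $d$-category with $d<\omega$, and induct on $d$. For $d=0$, use Lemmas~\ref{exact}(5) and~\ref{basics}(3).

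Let $d>0$, and put $L=K(x,y)$ and $L'=K(y,z)$. Identities are coCartesian, so whiskering preserves coCartesian morphisms. By induction, $E_L$ and $E_{L'}$ are left-handed modules. Also by induction, each composition functor
\[
E(e,e')\times E(e',e'')\longrightarrow E_{L\times L'}(e,e'')
\]
is exact over $L\times L'$. So $\mu_{L,L'}$ is exact, by Corollary~\ref{tensor}(3). By Corollary~\ref{tensor}(2), its base change to $P\times Q$ is $\mu_{P,Q}$. Take $P$ and $Q$ to be objects $\alpha\in L$ and $\alpha'\in L'$, and choose a coCartesian lift $e\to\alpha_!e$. Then $E_\alpha(e,-)\simeq E_y(\alpha_!e,-)$, and $\mu_{\alpha,\alpha'}$ becomes the equivalence
\[
E_{\alpha'}(\alpha_!e,e'')\longrightarrow E_{\alpha'\alpha}(e,e'').
\]
By Lemma~\ref{exact}(3), the functor $\mu_{L,L'}$ is an equivalence, and hence so is every $\mu_{P,Q}$. Thus $E\to K$ is exponentiable and left-handed.

Now let $f\colon E\to F$ preserve coCartesian morphisms. For $e\in E_x$ and $b\in F_y$, consider
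\[
\beta_L\colon E_L(e,-)\otimes_{E_y}F_y(f-,b)\longrightarrow F_L(fe,b).
\]
Its restriction to $E_L(e,e')\times\{u\}$, for $u\colon fe'\to b$, is $f$ followed by $u_\ast$. This is exact over $L$ by induction. So $\beta_L$ is exact, by Lemma~\ref{exact}(2) and Corollary~\ref{tensor}(3). Its fiber over $\alpha$ is $F_y(f\alpha_!e,b)\to F_\alpha(fe,b)$, which is an equivalence because $fe\to f\alpha_!e$ is coCartesian. As before, $\beta_L$ and all of its base changes $\beta_P$ are equivalences.
\end{proof}

\subsection{Cylinders}
For $f\colon E\to F$, Lemma~\ref{collage}(2) computes the cylinder:
\[
\Cyl(f):=(E\times c_1)\amalg_{E\times\{1\}}F\ \simeq\ \bigl(E,F,F(f-,-)\bigr).
\]
If $f$ lies over $K$, then $\Cyl(f)$ lies over $K\times c_1$. Cylinders of maps of modules are formed objectwise, and coends commute with them by (F3).

\begin{lemma}\label{cylinder}
Let $f\colon E\to F$ be a functor over $K$. If $\Cyl(f)\to K\times c_1$ is an exponentiable fibration, then $f$ is exact.
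\end{lemma}

\begin{proof}
Apply Theorem~\ref{main3}(4) to the objects $(x,0)$, $(y,0)$, $(y,1)$, with $P\to K(x,y)$ arbitrary and $Q=\{\id_y\}$. For $e\in E_x$ and $b\in F_y$, the equivalence $\mu_{P,Q}$ is the functor
\[
E_P(e,-)\otimes_{E_y}F_y(f-,b)\longrightarrow F_P(fe,b)
\]
that applies $f$ and then composes. This is $\beta_P$.
\end{proof}

\begin{example}\label{test}
Let $h\colon X\times c_1\to Y$ be a natural transformation from $h_0$ to $h_1$. Define $F_h:=(X,Y,N)\to c_2$ by
\[
N(x,y):=\Cyl\bigl(Y(h_1x,y)\to Y(h_0x,y)\bigr)\longrightarrow c_1 .
\]
This is a coCartesian fibration. The identities of $h_1x$ and $h_0x$ are coCartesian lifts of the two non-identity $1$-morphisms of $c_2$. Each $N(x,y)\to c_1$ has coCartesian lifts given by the cylinder coordinate, and the actions of $X$ and $Y$ preserve these by naturality. All remaining nonempty iterated homs lie over a point, where the coCartesian morphisms are the equivalences. If $X$ and $Y$ are $n$-categories and $n\geq2$, then $F_h$ is an $n$-category.
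\end{example}

\begin{lemma}\label{detect}
Let $n\geq2$. Let $\cG$ be a class of exponentiable fibrations between $n$-categories that is closed under base change and gluing, and that contains the coCartesian fibrations over $c_2$. Then each member of $\cG$ has exact whiskering.
\end{lemma}

\begin{proof}
By Lemma~\ref{exact}(5) and (F2), it suffices to treat a member $(A,B,M)\to\Sigma L$ in which $L$ is a cell in $\Theta_{n-1}$.

Let $v\colon a'\to a$ be a $1$-morphism of $A$, regarded as a functor $h\colon\ast\times c_1\to A$. Glue $F_h$ to $(A,B,M)$ along $A$. The result lies in $\cG$, so its homs are exponentiable. Its hom from $\ast$ to $b\in B$ is
\[
\Cyl\bigl(A(a,-)\to A(a',-)\bigr)\otimes_AM(-,b)\ \simeq\ \Cyl\bigl(M(a,b)\xrightarrow{v^\ast}M(a',b)\bigr),
\]
lying over $c_1\times L$. By Lemma~\ref{cylinder}, the functor $v^\ast$ is exact.

Let $u\colon b\to b'$ be a $1$-morphism of $B$. The map $B(-,b)\to B(-,b')$ defines a $(B\times c_1)^{\op}$-module $R$, with $R(-,1)=B(-,b)$ and $R(-,0)=B(-,b')$. Let $h$ be the inclusion of $B\times c_1$ into $Y:=(B\times c_1,\ast,R)$. Glue $(A,B,M)$ to $F_h$ along $B$. The hom of the result from $a\in A$ to the added point of $Y$ is
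\[
M(a,-)\otimes_B\Cyl\bigl(B(-,b)\to B(-,b')\bigr)\ \simeq\ \Cyl\bigl(M(a,b)\xrightarrow{u_\ast}M(a,b')\bigr),
\]
lying over $L\times c_1$. As before, $u_\ast$ is exact.
\end{proof}

\subsection{Maximality}

\begin{proof}[Proof of Theorem~\ref{main2}(3)]
The left-handed fibrations have the listed properties, by Definition~\ref{def.main}, Theorem~\ref{main1} and Proposition~\ref{cocart}. Let $\cG$ be another class that has them. By Lemmas~\ref{classifiable} and~\ref{detect}, its members have exact whiskering. Their iterated homs belong to $\cG$, so its members are left-handed. When $n=2$, the homs of a member are exponentiable fibrations over $1$-categories. They are then left-handed by Lemma~\ref{basics}(3), whether or not they belong to $\cG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(2)]
Call a class of exponentiable fibrations between $n$-categories \emph{admissible} if it contains the left-handed fibrations and is closed under base change and gluing. By Lemma~\ref{classifiable}, Lemma~\ref{basics}(2) and (F2), it suffices to prove the following for each finite $m$: for all $n\geq m$, every member over $c_m$ of an admissible class is left-handed. We induct on $m$. The cases $m\leq1$ hold by Lemma~\ref{basics}(3).

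Let $m\geq2$, let $\cG$ be admissible, and let $(A,B,M)\to c_m=\Sigma c_{m-1}$ belong to $\cG$. By Proposition~\ref{cocart} and Lemma~\ref{detect}, the $1$-morphisms of $A$ and $B$ act exactly on $M$. By Lemma~\ref{basics}(4), it remains to show that each $M(a,b)\to c_{m-1}$ is left-handed.

Let $\Omega\cG$ be the class of functors $X\to L$ between $(n-1)$-categories for which $\Sigma X\to\Sigma L$ lies in $\cG$. It consists of exponentiable fibrations by Corollary~\ref{cells}, and it contains the left-handed ones by Lemma~\ref{basics}(4). It is closed under base change and gluing because $\Sigma$ preserves pullbacks, pushouts and Segal squares. So $\Omega\cG$ is admissible.

The correspondences $(\ast,A,A(a,-))$ and $(B,\ast,B(-,b))$ over $c_1$ are left-handed, so they lie in $\cG$. Glue them to the two ends of $(A,B,M)$. This gives a member of $\cG$ over $c_1\vee c_m\vee c_1$, whose hom from its first object to its last is
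\[
A(a,-)\otimes_AM\otimes_BB(-,b)\simeq M(a,b).
\]
Its base change along the composite cell $c_m\to c_1\vee c_m\vee c_1$ is $\Sigma M(a,b)\to\Sigma c_{m-1}$. Hence $M(a,b)\to c_{m-1}$ lies in $\Omega\cG$, and it is left-handed by induction.
\end{proof}

\begin{thebibliography}{BLR}

\bibitem[AF1]{AF} Ayala, David; Francis, John. Fibrations of $\infty$-categories. High. Struct. 4 (2020), no. 1, 168--265. arXiv:1702.02681.

\bibitem[AF2]{flagged} Ayala, David; Francis, John. Flagged higher categories. Contemp. Math. 718 (2018), 137--173.

\bibitem[AFR]{AFR} Ayala, David; Francis, John; Rozenblyum, Nick. Factorization homology I: Higher categories. Adv. Math. 333 (2018), 1042--1177.

\bibitem[BS]{BSP} Barwick, Clark; Schommer-Pries, Christopher. On the unicity of the theory of higher categories. J. Amer. Math. Soc. 34 (2021), 1011--1058.

\bibitem[Bl]{Blom} Blom, Thomas. On the straightening of every functor. arXiv:2408.16539.

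\bibitem[BLR]{BLR} Blom, Thomas; Loubaton, F\'elix; Ruit, Jaco. Day convolution for algebraic patterns. arXiv:2603.29815.

\bibitem[CHS]{CHS} Clementino, Maria Manuel; Hofmann, Dirk; Stubbe, Isar. Exponentiable functors between quantaloid-enriched categories. arXiv:math/0604569.

\bibitem[Co]{Conduche} Conduch\'e, Fran\c{c}ois. Au sujet de l'existence d'adjoints \`a droite aux foncteurs ``image r\'eciproque'' dans la cat\'egorie des cat\'egories. C. R. Acad. Sci. Paris S\'er. A-B 275 (1972), A891--A894.

\bibitem[GHa]{GH} Gepner, David; Haugseng, Rune. Enriched $\infty$-categories via non-symmetric $\infty$-operads. Adv. Math. 279 (2015), 575--716.

\bibitem[GHe]{GHe} Gepner, David; Heine, Hadrian. Colimits in oriented category theory. arXiv:2608.02592.

\bibitem[Gi]{Giraud} Giraud, Jean. M\'ethode de la descente. Bull. Soc. Math. France M\'em. 2 (1964).

\bibitem[Go]{Goldthorpe} Goldthorpe, Zach. Homotopy theories of $(\infty,\infty)$-categories as universal fixed points with respect to weak enrichment. Int. Math. Res. Not. (2023).

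\bibitem[Gu]{Guitart} Guitart, Ren\'e. Relations et carr\'es exacts. Ann. Sci. Math. Qu\'ebec 4 (1980), 103--125.

\bibitem[Ha]{Haugseng} Haugseng, Rune. Bimodules and natural transformations for enriched $\infty$-categories. Homology Homotopy Appl. 18 (2016), 71--98.

\bibitem[He1]{Heine1} Heine, Hadrian. A local-global principle for parametrized $\infty$-categories. arXiv:2409.05568.

\bibitem[He2]{Heine2} Heine, Hadrian. The higher algebra of weighted colimits. arXiv:2406.08925.

\bibitem[Hi1]{Hinich1} Hinich, Vladimir. Yoneda lemma for enriched $\infty$-categories. Adv. Math. 367 (2020), 107129. arXiv:1805.07635.

\bibitem[Hi2]{Hinich2} Hinich, Vladimir. Colimits in enriched $\infty$-categories and Day convolution. arXiv:2101.09538.

\bibitem[Lo]{Loubaton} Loubaton, F\'elix. Categorical theory of $(\infty,\omega)$-categories. arXiv:2406.05425.

\bibitem[Lu1]{HTT} Lurie, Jacob. Higher topos theory. Annals of Mathematics Studies, 170. Princeton University Press, 2009.

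\bibitem[Lu2]{HA} Lurie, Jacob. Higher algebra. Preprint.

\bibitem[Nu]{Nuiten} Nuiten, Joost. On straightening for Segal spaces. Compos. Math. 160 (2024).

\bibitem[Re]{Rezk} Rezk, Charles. A Cartesian presentation of weak $n$-categories. Geom. Topol. 14 (2010), no. 1, 521--571.

\end{thebibliography}
\end{document}
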